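\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A Minkowski inequality with interior sheets]{A Minkowski inequality for hypersurfaces with interior sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^{n+1}$, $n\geq3$, be a closed embedded hypersurface which either is starshaped and mean convex, or has nonnegative scalar curvature. We prove that Minkowski's inequality between total mean curvature and area keeps its sharp constant when an arbitrary $n$-varifold enclosed by $\Sigma$ is added to $\Sigma$. No convexity, regularity or density condition is imposed on the varifold. The proof combines optimal transport with an expanding flow driven by the negative part of the scalar curvature. A counterexample shows that the analogue for higher order curvature integrals is false. The Minkowski inequality for general mean convex hypersurfaces is not settled here.
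\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inequality
\begin{equation}\label{mink}
\int_\Sigma|H|\,dA\geq n\,\omega^{\frac1n}\,|\Sigma|^{\frac{n-1}{n}},\qquad\omega=|\s^n|,
\end{equation}
for closed hypersurfaces $\Sigma\subset\R^{n+1}$ with mean curvature $H=\kappa_1+\dots+\kappa_n$. Equality holds for round spheres. For convex $\Sigma$ it is one of the classical inequalities of Minkowski, Alexandrov and Fenchel. We will extend it to configurations described by the following notions.

\begin{defin}
A hypersurface $\Sigma=\partial\Omega$ with outer normal $\nu$ is \emph{starshaped} if $\langle X,\nu\rangle>0$, and \emph{mean convex} if $H\geq0$. An \emph{$n$-varifold} is a finite measure $W$ on the pairs $(x,P)$, where $x\in\R^{n+1}$ and $P$ is the orthogonal projection onto a hyperplane. Its total mass is $\M(W)$, and
\[\|\delta W\|=\sup\Big\{\int\tr(P\,DV(x))\,dW(x,P):\ V\in C^1_c(\R^{n+1},\R^{n+1}),\ |V|\leq1\Big\}.\]
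\end{defin}

A compact immersed hypersurface $S$ defines a varifold with $\M(W)=|S|$ and $\|\delta W\|\leq\int_S|H|+|\partial S|$.

Curvature flows of starshaped hypersurfaces go back to Gerhardt \cite{Ger} and Urbas \cite{Urb}. A contracting flow by a weighted root of the scalar curvature was treated by Xiao \cite{Xiao}, whose paper is our starting point. One of the main uses of such flows is to remove convexity from geometric inequalities. Guan and Li \cite{GL} proved the quermassintegral inequalities for starshaped $k$-convex hypersurfaces, and in particular \eqref{mink} for starshaped mean convex ones. Inequality \eqref{mink} is also known for outward minimizing boundaries (Huisken; see \cite{FS,AFM}). By optimal transport, Chang and Wang \cite{CW1} obtained the quermassintegral inequalities for $(k+1)$-convex domains with nonsharp constants. Sharp versions involving the volume are in \cite{CW2,Qiu}, and other recent classes appear in \cite{Li,SW}.

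For $n=2$, the questions of whether \eqref{mink} holds for all closed surfaces, or at least the mean convex ones \cite{DHMT,CEK}, have just been answered affirmatively for embedded surfaces \cite{LL,A1,A2}; see also \cite{Top}. For $n\geq3$ they remain open, as far as we know. The general estimate available is Brendle's \cite{Bre}, in which $\omega$ is replaced by the volume $|B^n|$ of the unit $n$-ball. The ratio $|B^n|/\omega$ tends to $0$ as $n\to\infty$.

One obstacle is the area carried by sheets hidden inside an outer one. Passing to the outward minimizing hull discards this area, and Brendle's inequality recovers it only with the smaller constant. Our main result is that, behind a closed outer sheet of either of two standard types, interior sheets cost nothing in the constant.

\begin{theorem}\label{main}
Let $n\geq3$, and let $\Omega\subset\R^{n+1}$ be a bounded domain with smooth boundary $\Sigma$. Suppose that either
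\begin{enumerate}
\item[(a)] $\Sigma$ has nonnegative scalar curvature, or
\item[(b)] $\Sigma$ is starshaped and mean convex.
\end{enumerate}
Then every $n$-varifold $W$ supported in $\overline\Omega$ satisfies
\begin{equation}\label{mainineq}
\int_\Sigma|H|\,dA+\|\delta W\|\geq n\,\omega^{\frac1n}\big(|\Sigma|+\M(W)\big)^{\frac{n-1}{n}}.
\end{equation}
\end{theorem}

For $W=0$, case (b) is the theorem of Guan and Li. With the term $W$ the statement appears to be new even for convex $\Omega$. In contrast with the Michael--Simon inequality \cite{MS,Bre}, no lower bound on the density of $W$ is required.

\begin{corollary}\label{cor1}
Let $\Sigma$ be as in Theorem \ref{main}, and let $\Sigma'$ be any closed immersed hypersurface in $\overline\Omega$. Then the disjoint union of $\Sigma$ and $\Sigma'$ satisfies \eqref{mink}.
\end{corollary}

We also obtain a linear isoperimetric inequality in which the diameter of $\Omega$ does not appear, together with an inequality of Bonnesen type.

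\begin{corollary}\label{cor2}
Let $\Sigma$ and $W$ be as in Theorem \ref{main}. Then
\begin{equation}\label{lin}
\M(W)\leq\frac1{n-1}\Big(\frac1\omega\int_\Sigma|H|\,dA\Big)^{\frac1{n-1}}\|\delta W\|.
\end{equation}
If $W\neq0$ and $\rho=(n-1)\M(W)/\|\delta W\|$ satisfies $\omega\rho^n\geq|\Sigma|$, then
\begin{equation}\label{bonn}
\int_\Sigma|H|\,dA\geq\frac{n-1}{\rho}|\Sigma|+\omega\rho^{n-1}.
\end{equation}
\end{corollary}

Theorem \ref{main} falls short of proving \eqref{mink} for all mean convex hypersurfaces. In a connected hypersurface the interior sheets may join the outer one through openings, whereas our argument needs the outer sheet to be closed and to satisfy (a) or (b).

The proof has two parts. The first is an inequality for arbitrary $\Sigma$, with $|H|$ replaced by
\[\K=\max\{|H|,|\kappa_1|,\dots,|\kappa_n|\}.\]

\begin{theorem}\label{transport}
Let $n\geq3$, and let $\Omega\subset\R^{n+1}$ be any bounded domain with smooth boundary $\Sigma$. Then every $n$-varifold $W$ supported in $\overline\Omega$ satisfies
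\[\int_\Sigma\K\,dA+\|\delta W\|\geq n\,\omega^{\frac1n}\big(|\Sigma|+\M(W)\big)^{\frac{n-1}{n}}.\]
\end{theorem}

Proofs of such inequalities by transport are due to Castillon \cite{Cas}, Chang--Wang \cite{CW1} and Brendle--Eichmair \cite{BE}. We transport $\Sigma$ and $W$ together onto $\s^n$, so that all the mass sent to one direction lies on one ray. The arithmetic--geometric mean inequality is then applied to the total stress on the ray, and not at each point. An interior sheet containing the ray has no tension in one transversal direction, and this tension is supplied by $\Sigma$ at the point where the ray leaves $\overline\Omega$. The use of determinants of stress tensors is in the spirit of Serre \cite{Ser}. We must also allow a point of $\Sigma$ to be sent in two directions, a phenomenon found by Gangbo and McCann \cite{GM}.

The second part is a flow which removes the gap between $\K$ and $H$. For $0<\e\leq1$ consider
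\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=f\nu,\qquad f=\frac{\sqrt{Q^2+\e^2}-Q}{2}+\frac{\e}{H},\qquad Q=\frac{H^2-|A|^2}{H}.
\end{equation}
For small $\e$, it essentially moves only the points of negative scalar curvature.

\begin{theorem}\label{flowthm}
Let $\Sigma$ be closed and starshaped with $H>0$. Then \eqref{flow} has a smooth, expanding, starshaped solution $\Sigma_t$ with $H>0$ and $\Sigma_0=\Sigma$, for all $t\geq0$. Given $\delta>0$, one can choose $\e$ and $t$ so that
\[|\Sigma_t|\geq|\Sigma|,\qquad\int_{\Sigma_t}\max\{H,|A|\}\,dA\leq\int_\Sigma H\,dA+\delta.\]
\end{theorem}

Let $\sigma_k$ be the $k$-th elementary symmetric function of the principal curvatures, normalized to equal $1$ on $\s^n$. For varifolds $W$ of dimension $n-k+1$ in $\overline\Omega$, the natural analogue of \eqref{mainineq} is
\begin{equation}\label{higher}
\int_\Sigma\sigma_k\,dA+\frac{\|\delta W\|}{n-k+1}\geq\omega^{\frac1{n-k+1}}\Big(\int_\Sigma\sigma_{k-1}\,dA+\M(W)\Big)^{\frac{n-k}{n-k+1}}.
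\end{equation}
For $k=1$ this is \eqref{mainineq}, and for $W=0$ it is the Alexandrov--Fenchel inequality. In general it is false.

\begin{theorem}\label{counter}
If $n\geq32$ and $k=n-1$, then \eqref{higher} fails for some smooth, uniformly convex $\Omega$ and a multiple $W$ of a flat disc in $\Omega$.
\end{theorem}

Section \ref{s2} sets up the transport problem. In Section \ref{s3} we bound the second derivatives of its potential from above, and in Section \ref{s4} we bound them from below along rays, which proves Theorem \ref{transport}. Section \ref{s5} contains the a priori estimates for the flow. Theorem \ref{main} and its corollaries are deduced in Section \ref{s6}, and the counterexamples are in Section \ref{s7}.

\section{Preliminaries}\label{s2}

We write $\nabla$, $\bn$, $D$ for differentiation on $\Sigma$, $\s^n$, $\R^{n+1}$ respectively. The second fundamental form $A=(h_{ij})$ is positive on spheres.

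We use Alexandrov's theorem in the following form (see \cite[Chapter 14]{Vil}). At almost every point, a semiconvex function on a manifold has a second order Taylor expansion, and its gradient, on the set where it exists, is differentiable with the same Hessian. We call these points of twice differentiability. The distributional Hessian is the sum of this pointwise Hessian and a positive semidefinite singular measure.

\subsection{Reduction to a smooth stress}
In proving Theorem \ref{transport} we may assume $\|\delta W\|<\infty$. Let $\eta$ be an even mollifier supported in $B_{\delta/2}$, and put
\[\varrho(x)=\int\eta(x-y)\,dW(y,P),\qquad T(x)=\int\eta(x-y)P\,dW(y,P).\]
Then
\begin{equation}\label{stress}
0\leq T\leq\varrho I,\qquad\tr T=n\varrho.
\end{equation}
Moreover $\int\varrho=\M(W)$, and testing $W$ with $\eta*V$ gives $\int|\dv T|\leq\|\delta W\|$. Both $\varrho$ and $T$ have compact support in the $\delta$-neighborhood of $\Omega$, whose boundary converges smoothly to $\Sigma$ as $\delta\to0$. After a dilation, it therefore suffices to prove that
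\begin{equation}\label{goal}
\int_\Sigma\K\,dA+\int_\Omega|\dv T|\,dx\geq n\omega
\end{equation}
whenever $\varrho$ and $T$ are smooth, compactly supported in $\Omega$ and satisfy \eqref{stress}, and the measure
\[\mu=dA|_\Sigma+\varrho\,dx\]
has total mass $\omega$.

\subsection{The transport problem}
We apply Kantorovich duality \cite[Theorem 5.10]{Vil} on $\overline\Omega\times\s^n$, with cost $-x\cdot\xi$. It gives a measure $\pi$ whose marginals are $\mu$ and the area measure $d\xi$, and continuous functions with
\begin{equation}\label{dual}
\psi(x)=\max_{\xi\in\s^n}\big(x\cdot\xi-h(\xi)\big),\qquad h(\xi)=\max_{x\in\overline\Omega}\big(x\cdot\xi-\psi(x)\big),
\end{equation}
such that $\pi$ is concentrated on the \emph{contact pairs}, those with $\psi(x)+h(\xi)=x\cdot\xi$. The first formula defines $\psi$, and hence contact pairs, for all $x\in\R^{n+1}$. We call $\xi$ a contact direction of $x$, and $x$ a contact point of $\xi$.

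The function $\psi$ is convex and $1$-Lipschitz. The functions $h$ and $v=\psi|_\Sigma$ are semiconvex, being maxima of families bounded in $C^2$. Let $\G\subset\s^n$ be the set where $h$ is twice differentiable. For $\xi\in\s^n$, let $\Pi$ denote the orthogonal projection onto $\xi^\perp$.

\begin{lemma}\label{contact}
Let $(x,\xi)$ be a contact pair.
\begin{enumerate}
\item[(i)] For $s>0$, $\xi$ is a contact direction of $x+s\xi$, and it is the only one.
\item[(ii)] If $(x',\xi')$ is a contact pair, then $(x-x')\cdot(\xi-\xi')\geq0$.
\item[(iii)] If $\xi\in\G$, then $\Pi x=\bn h(\xi)$, and on $\xi^\perp$ we have
\[R(x,\xi):=\bn^2h(\xi)+(x\cdot\xi)I\geq0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi(x+s\xi)\geq(x+s\xi)\cdot\xi-h(\xi)=\psi(x)+s$, and equality holds because $\psi$ is $1$-Lipschitz. If $\xi'$ is a contact direction of $x+s\xi$, then
\[\psi(x)\geq\psi(x+s\xi)-s\,\xi\cdot\xi'=\psi(x)+s(1-\xi\cdot\xi'),\]
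so $\xi'=\xi$. This proves (i). Part (ii) follows by adding the inequalities $\psi(x)\geq x\cdot\xi'-h(\xi')$ and $\psi(x')\geq x'\cdot\xi-h(\xi)$. Part (iii) states the first and second order conditions at the minimum point $\xi$ of $\zeta\mapsto h(\zeta)-x\cdot\zeta$ on $\s^n$.
\end{proof}

Call $x$ \emph{regular} if either $x\in\Omega$, $\varrho(x)>0$ and $\psi$ is twice differentiable at $x$, or $x\in\Sigma$ and $v$ is twice differentiable at $x$. Then $\pi$-almost every pair is a contact pair with $x$ regular and $\xi\in\G$.

At a regular point of $\Sigma$, choose $\beta\in[0,\pi/2]$ and an orthonormal tangent basis $e_1,\dots,e_n$ with $\nabla v=\sin\beta\,e_1$. Set
\[\gamma=\frac{\beta}{\sin\beta}\in\Big[1,\frac\pi2\Big],\qquad\Gamma=\gamma^{n-1},\]
with $\gamma=1$ if $\beta=0$. If $\xi$ is a contact direction of $x$, then $v(y)-y\cdot\xi$ has a minimum on $\Sigma$ at $y=x$. Hence $\xi$ is one of the two vectors
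\begin{equation}\label{xipm}
\xi_\pm(x)=\nabla v\pm\cos\beta\,\nu,
\end{equation}
and
\begin{equation}\label{Mdef}
M:=\nabla^2v+(\xi\cdot\nu)A\geq0.
\end{equation}

\section{Bounds on the second derivatives of the potential}\label{s3}

In this section we construct a function $E\geq0$ on the regular points whose integral is at most the left side of \eqref{goal}. At regular points of $\Omega$, let
\[E=\varrho^{-1}\tr(T\,D^2\psi).\]
Since $T\geq0$ and $|D\psi|\leq1$, integrating by parts and discarding the singular part of the Hessian gives
\begin{equation}\label{Eint}
\int_\Omega E\varrho\,dx\leq\int_\Omega|\dv T|\,dx.
\end{equation}
On $\Sigma$ we integrate by parts with the vector field $\beta e_1$.

\begin{lemma}\label{bdry}
There is a measurable function $E\geq0$ on the regular points of $\Sigma$ with $\int_\Sigma E\,dA\leq\int_\Sigma\K\,dA$ such that, for each contact direction,
\begin{align}
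E&\geq\frac{M_{11}}{\cos\beta}+\gamma\sum_{i\geq2}M_{ii}&&\text{if }\beta<\pi/2,\label{E1}\\
E&\geq\K+\gamma\sum_{i\geq2}M_{ii}&&\text{if }\beta=\pi/2.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
The function $G(p)=\int_0^{|p|}\arcsin s\,ds$ is smooth and convex on the open unit ball of each tangent space. Fix $0<\lambda<1$ and let $B_\lambda=D^2G(\lambda\nabla v)$. In the basis $e_i$ we have $B_\lambda=\operatorname{diag}(b_1,b_2,\dots,b_2)$, where
\[b_1=\frac1{\sqrt{1-\lambda^2\sin^2\beta}}\ \geq\ b_2=\frac{\arcsin(\lambda\sin\beta)}{\lambda\sin\beta}\ \geq\ 1.\]

Mollifying in charts and using a partition of unity, we find smooth functions $v_j$ with $|\nabla v_j|\leq1+1/j$ and $\nabla^2v_j\geq-C$, whose first and second derivatives converge to those of $v$ almost everywhere. For large $j$,
\[0=\int_\Sigma\dv\big(DG(\lambda\nabla v_j)\big)\,dA=\lambda\int_\Sigma\tr\big(D^2G(\lambda\nabla v_j)\nabla^2v_j\big)\,dA.\]
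The integrands are uniformly bounded below. By Fatou's lemma, the function $E_\lambda=\K+\tr(B_\lambda\nabla^2v)$ satisfies $\int_\Sigma E_\lambda\leq\int_\Sigma\K$.

For a contact direction $\xi$ we have $|\xi\cdot\nu|=\cos\beta$, and so
\[\big|(\xi\cdot\nu)\tr(B_\lambda A)\big|=\cos\beta\,\big|(b_1-b_2)h_{11}+b_2H\big|\leq b_1\cos\beta\,\K\leq\K.\]
By \eqref{Mdef}, it follows that $E_\lambda\geq\tr(B_\lambda M)\geq0$. If $\beta=\pi/2$, then in fact $E_\lambda=\K+\tr(B_\lambda M)$. Define $E$ as the lower limit of $E_\lambda$ along a sequence $\lambda\to1$. Then \eqref{E1} and \eqref{E2} hold, and Fatou's lemma gives the integral bound.
\end{proof}

In view of \eqref{Eint} and Lemma \ref{bdry}, inequality \eqref{goal} will follow once we show that
\begin{equation}\label{goal2}
\int(E-n)\,d\pi\geq0.
\end{equation}
The next lemma compares $E$ with the matrix $R$. At regular points of $\Sigma$ put $a=\cos\beta$. At regular points of $\Omega$ put $a=0$ and $\gamma=1$.

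\begin{lemma}\label{second}
Let $(x,\xi)$ be a contact pair with $x$ regular and $\xi\in\G$. There is a symmetric operator $S=S(x,\xi)$ on $\xi^\perp$ with
\begin{equation}\label{Sprop}
0\leq S\leq\gamma I,\qquad\tr(\gamma I-S)\leq\gamma-a,
\end{equation}
such that $E(x)\geq\tr(SR_0^{-1})$ for every positive definite $R_0\geq R(x,\xi)$.
\end{lemma}

\begin{proof}
Let $x(s)$ be a curve through $x$ with velocity $w$, and let $\xi(s)=\exp_\xi(s\zeta)$ with $\zeta\perp\xi$. By \eqref{dual} and Lemma \ref{contact}(iii),
\begin{align*}
\psi(x(s))&\geq x(s)\cdot\xi(s)-h(\xi(s))\\
&=\psi(x)+s\,w\cdot\xi+\frac{s^2}2\big(x''(0)\cdot\xi+2w\cdot\zeta-R(\zeta,\zeta)\big)+o(s^2).
\end{align*}
Choose $\zeta=R_0^{-1}\Pi w$. Then $2w\cdot\zeta-R(\zeta,\zeta)\geq R_0^{-1}(\Pi w,\Pi w)$.

If $x\in\Omega$, straight lines give $D^2\psi(w,w)\geq R_0^{-1}(\Pi w,\Pi w)$. We take $S=\varrho^{-1}\Pi T\Pi$, and \eqref{Sprop} follows from \eqref{stress}.

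If $x\in\Sigma$, geodesics have $x''(0)=-A(w,w)\nu$, and they give $M(w,w)\geq R_0^{-1}(\Pi w,\Pi w)$ for tangent $w$. The vectors $e_2,\dots,e_n$ lie in $\xi^\perp$, while $\Pi e_1$ is orthogonal to them and has length $\cos\beta$. By \eqref{E1} and \eqref{E2}, we can take for $S$ the operator with eigenvalue $\gamma$ on $e_2,\dots,e_n$ and eigenvalue $\cos\beta$ on their orthogonal complement in $\xi^\perp$.
\end{proof}

\section{Estimates along rays}\label{s4}

Let $\xi\in\G$. By Lemma \ref{contact}(iii), the contact points of $\xi$ in $\overline\Omega$ form a nonempty compact subset of a line parallel to $\xi$. Let $x_0=x_0(\xi)$ be the one with the largest value of $x\cdot\xi$. By Lemma \ref{contact}(i), the ray from $x_0$ in the direction $\xi$ does not return to $\overline\Omega$. Hence
\[x_0\in\Sigma,\qquad c_0:=\xi\cdot\nu(x_0)\geq0.\]
Let $\G_1$ be the set of $\xi\in\G$ for which $x_0$ is the only contact point in $\overline\Omega$, and let $\G_2=\G\setminus\G_1$. These sets and the map $x_0$ are measurable, because the contact pairs in $\overline\Omega\times\s^n$ form a compact set. Put
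\[\N=\{(x,\xi):\ x\in\Sigma,\ \xi\cdot\nu(x)<0\}.\]
If a contact pair with $\xi\in\G$ belongs to $\N$, then $x\neq x_0$, so $\xi\in\G_2$.

We will see that the directions in $\G_1$ may produce a loss in \eqref{goal2}, and that the directions in $\G_2$ produce a gain which covers it.

\begin{lemma}\label{loss}
We have
\[\int_{\overline\Omega\times\G_1}(E-n)\,d\pi\geq-\int_\N\Gamma^{-1}\,d\pi.\]
\end{lemma}

\begin{proof}
The first marginal of $\pi$ restricted to $\overline\Omega\times\G_1$ has the form $\theta\,dA$ on $\Sigma$, with $0\leq\theta\leq1$. Since $c_0\geq0$, the direction involved is $\xi_+(x)$. Thus, for almost every $x$ with $\theta(x)>0$, the vector $\xi_+(x)$ is a contact direction in $\G_1$ and receives the fraction $\theta(x)$ of the mass at $x$. By \eqref{xipm}, any remaining mass goes to $\xi_-(x)\neq\xi_+(x)$, and $(x,\xi_-(x))\in\N$. Therefore
\begin{equation}\label{rest}
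\int_{\{\theta>0\}}(1-\theta)\Gamma^{-1}\,dA\leq\int_\N\Gamma^{-1}\,d\pi.
\end{equation}

Consider $\xi_+$ separately on the regular points with $\beta<\pi/2$ and on those with $\beta=\pi/2$. It is differentiable along each of these two sets; let $J$ be its Jacobian. For a measurable subset $Z$ of either set, the area formula gives
\[\int_Z\theta\,dA\leq|\xi_+(Z)|\leq\int_ZJ\,dA.\]
Hence $\theta\leq J$ almost everywhere. We now compute $J$ at a point where $\xi_+$ is a contact direction.

If $\beta<\pi/2$, then $d\xi_+$ takes values in $\xi_+^\perp$, and its component tangent to $\Sigma$ is $M$. So $J=\det M/\cos\beta$.

If $\beta=\pi/2$, then $\xi_+=\nabla v=e_1$ and $d\xi_+(w)=Mw-A(w,e_1)\nu$. Since $|\nabla v|$ attains its maximum at this point, $Me_1=0$. So $J=|h_{11}|\det(M_{ij})_{i,j\geq2}$.

In both cases, \eqref{E1} or \eqref{E2} and the arithmetic--geometric mean inequality yield
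\[E\geq n(\Gamma J)^{1/n}\geq n+\log(\Gamma\theta).\]
Using $\log y\geq1-1/y$ and $\Gamma\geq1$, we obtain on $\{\theta>0\}$
\[\theta(E-n)\geq\theta-\Gamma^{-1}\geq-(1-\theta)\Gamma^{-1}.\]
The lemma follows by integrating and applying \eqref{rest}.
\end{proof}

Disintegrate $\pi=\pi_\xi\,d\xi$, where the $\pi_\xi$ are probability measures. For almost every $\xi$, the measure $\pi_\xi$ is concentrated on regular contact points of $\xi$. For $\xi\in\G_2$ let
\[R_0=R(x_0,\xi),\qquad m_0=\pi_\xi(\{x_0\}).\]
By Lemma \ref{contact}(iii), $R_0\geq R(x,\xi)\geq0$ for every contact point $x\in\overline\Omega$ of $\xi$. The first inequality is strict when $x\neq x_0$, so $R_0>0$.

\begin{lemma}\label{exit}
For almost every $\xi\in\G_2$ we have $m_0c_0=\det R_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{contact}(i), $\G_2$ is the union over $j\in\mathbb N$ of the sets $U_j$ of those $\xi\in\G_2$ for which $x_0-\xi/j$ is a contact point. By the same lemma, each $x\in x_0(U_j)$ has exactly one contact direction $\Xi(x)$, and $\Xi$ is the inverse of $x_0|_{U_j}$. Applying Lemma \ref{contact}(ii) to the points $x-\Xi(x)/j$ gives
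\[|\Xi(x)-\Xi(x')|\leq j|x-x'|.\]
Let $J$ be the Jacobian of the Lipschitz map $\Xi$. All the mass at $x$ is sent to $\Xi(x)$. So for measurable $Z\subset x_0(U_j)$, the area formula gives
\[|Z|=\pi(Z\times\s^n)=\int_{\Xi(Z)}m_0\,d\xi=\int_Z(m_0\circ\Xi)\,J\,dA.\]
Thus $(m_0\circ\Xi)J=1$ almost everywhere on $x_0(U_j)$.

At a density point of $x_0(U_j)$ where $\Xi$ is differentiable, we differentiate the identity $x-(x\cdot\Xi)\Xi=\bn h(\Xi)$ and project onto $\Xi^\perp$. This gives $\Pi\,dx=R_0\,d\Xi$, and hence $J=c_0/\det R_0$. Since $\Xi$ maps null sets to null sets, the identity $m_0c_0=\det R_0$ holds almost everywhere on $U_j$.
\end{proof}

\begin{lemma}\label{gain}
If $n\geq3$, then
\[\int_{\overline\Omega\times\G_2}(E-n)\,d\pi\geq\int_\N\Gamma^{-1}\,d\pi.\]
\end{lemma}

\begin{proof}
Fix $\xi\in\G_2$ outside a null set. Let a bar denote the average with respect to $\pi_\xi$, and let $\N_\xi=\{x:(x,\xi)\in\N\}$. By \eqref{Sprop}, the eigenvalues of $\bar S$ are $\bar\gamma-p_i$, where $p_i\geq0$ and $\sum p_i\leq\bar\gamma-\bar a$. Consequently
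\[\det\bar S\geq\bar\gamma^{\,n}\Big(1-\sum_i\frac{p_i}{\bar\gamma}\Big)\geq\bar a\,\bar\gamma^{\,n-1}.\]
By Lemma \ref{exit}, $m_0>0$. So $x_0$ is regular, $a(x_0)=c_0$, and
\[1\geq\bar a\geq\det R_0+\int_{\N_\xi}\cos\beta\,d\pi_\xi.\]
Now apply Lemma \ref{second} at all contact points of $\xi$, with the same matrix $R_0$, and average. We get
\begin{equation}\label{ray}
\bar E\geq\tr(\bar SR_0^{-1})\geq n\Big(\frac{\bar a\,\bar\gamma^{\,n-1}}{\det R_0}\Big)^{1/n}\geq n+\log\frac{\bar a}{\det R_0}+(n-1)\log\bar\gamma.
\end{equation}
The first logarithm satisfies
\[\log\frac{\bar a}{\det R_0}\geq\frac{\bar a-\det R_0}{\bar a}\geq\int_{\N_\xi}\cos\beta\,d\pi_\xi.\]
By Jensen's inequality and $\gamma\geq1$, the last term in \eqref{ray} is at least $\int_{\N_\xi}\log\Gamma\,d\pi_\xi$. Therefore
\[\bar E-n\geq\int_{\N_\xi}(\cos\beta+\log\Gamma)\,d\pi_\xi.\]

It remains to check that $\cos\beta+\log\Gamma\geq\Gamma^{-1}$. Since $2\sin(\beta/2)\leq\beta$, we have $\gamma^{-1}\leq\cos(\beta/2)$. As $n\geq3$, this gives
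\[2\Gamma^{-1}\leq2\gamma^{-2}\leq1+\cos\beta.\]
Together with $\log\Gamma\geq1-\Gamma^{-1}$, this proves the claim. Integrating over $\xi\in\G_2$ finishes the proof.
\end{proof}

Adding Lemmas \ref{loss} and \ref{gain} gives \eqref{goal2}. This proves Theorem \ref{transport}.

\section{A priori estimates for the flow}\label{s5}

In this section we prove Theorem \ref{flowthm}. Write
\[f=\varphi(Q)+\frac\e H,\qquad\varphi(s)=\frac{\sqrt{s^2+\e^2}-s}2.\]
We regard $f$ as a function on the symmetric matrices of positive trace, and put $F^{ij}=-\partial f/\partial h_{ij}$.

\begin{lemma}\label{speed}
The function $f$ is positive and convex, and
\[F^{ij}\geq\e H^{-2}\delta_{ij},\qquad|F^{ij}h_{ij}|\leq f.\]
\end{lemma}

\begin{proof}
The function $Q=H-|A|^2/H$ is concave on $\{H>0\}$. It is nondecreasing, because
\[\frac{\partial Q}{\partial\kappa_i}=1-\frac{2\kappa_i}H+\frac{|A|^2}{H^2}\geq\Big(1-\frac{\kappa_i}H\Big)^2.\]
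The function $\varphi$ is positive and convex, with $\varphi'=-\varphi/\sqrt{s^2+\e^2}<0$. These facts give the convexity of $f$ and the lower bound for $F^{ij}$. By homogeneity, $F^{ij}h_{ij}=-Q\varphi'(Q)+\e/H$, and $|s\varphi'(s)|\leq\varphi(s)$.
\end{proof}

The flow is thus parabolic. It has a smooth solution for a short time, consisting of radial graphs with $H>0$. Let $u=\langle X,\nu\rangle$ and, in an orthonormal frame,
\[\mL=\frac\partial{\partial t}-F^{ij}\nabla_i\nabla_j-F^{ij}h_{ik}h_{kj}.\]

\begin{lemma}\label{evol}
Along \eqref{flow} we have $\mL f=0$, $\mL u\geq0$ and $\mL H\leq0$.
\end{lemma}

\begin{proof}
We have $\partial_t\nu=-\nabla f$ and $\partial_th_i^j=-\nabla_i\nabla^jf-fh_i^kh_k^j$. The second identity gives $\mL f=0$.

Next, $\partial_tu=f-\langle X,\nabla f\rangle$ and
\[\nabla_i\nabla_ju=h_{ij}+\langle X,\nabla h_{ij}\rangle-uh_{ik}h_{kj}.\]
Since $F^{ij}\nabla h_{ij}=-\nabla f$, we get $\mL u=f-F^{ij}h_{ij}$, which is nonnegative by Lemma \ref{speed}.

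Finally, $\partial_tH=-\Delta f-f|A|^2$, and the convexity of $f$ gives $\Delta f\geq-F^{ij}\Delta h_{ij}$. By Simons' identity
\[\Delta h_{ij}=\nabla_i\nabla_jH+Hh_{ik}h_{kj}-|A|^2h_{ij},\]
we conclude that $\mL H\leq-|A|^2(f+F^{ij}h_{ij})\leq0$.
\end{proof}

\begin{lemma}\label{long}
The solution exists for all time, remains starshaped with $H>0$, and satisfies
\begin{equation}\label{C0}
1+\max_{\Sigma_t}|X|\leq e^{\e t}\big(1+\max_\Sigma|X|\big).
\end{equation}
\end{lemma}

\begin{proof}
At a maximum point of $|X|$ we have $\kappa_i\geq1/|X|$. So $Q>0$ and $f\leq\e/2+\e|X|/n$ there, which gives \eqref{C0}. Since $F^{ij}h_{ik}h_{kj}\geq0$, Lemma \ref{evol} and the maximum principle give
\[u\geq\min_\Sigma u,\qquad f\leq u\max_\Sigma\frac fu,\qquad H\leq u\max_\Sigma\frac Hu.\]
On a bounded time interval, the radial function is therefore bounded in $C^1$ and bounded away from zero, and $f,H\leq C$. From $\e/H\leq f$ we get $H\geq\e/C$. From $-Q\leq\varphi(Q)\leq f$ we get $|A|^2\leq H^2+CH$. Hence $A$ stays in a compact subset of $\{H>0\}$.

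The equation for the radial function is then uniformly parabolic and convex in the second derivatives. Krylov's $C^{2,\alpha}$ estimate \cite{Kry} and the Schauder estimates bound all derivatives, as in \cite{Ger,Urb}. So the solution can be continued.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flowthm}]
Since $f>0$, the hypersurfaces expand, and $\frac d{dt}|\Sigma_t|=\int fH\geq0$. The function $m(t)=\int_{\Sigma_t}H\,dA$ satisfies
\[m'=\int_{\Sigma_t}f(H^2-|A|^2)\,dA=\int_{\Sigma_t}fQH\,dA.\]
Where $Q\geq0$ we have $Q\varphi(Q)\leq\e^2/4$ and $Q\leq H$, so $fQH\leq2\e H$. Where $Q<0$ we have $f\geq-Q$, so
\[fQH\leq-\frac{(|A|^2-H^2)^2}H\leq-(|A|-H)^3.\]
Therefore
\[m'\leq2\e m-\int_{\Sigma_t}(|A|-H)_+^3\,dA.\]
Integrating over $[0,\e^{-1/2}]$, we find a time $t$ in this interval with
\[m(t)\leq e^{2\sqrt\e}m(0),\qquad\int_{\Sigma_t}(|A|-H)_+^3\,dA\leq\sqrt\e\,e^{2\sqrt\e}m(0).\]
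By Minkowski's formula and \eqref{C0}, $n|\Sigma_t|=\int_{\Sigma_t}Hu\,dA\leq C$, with $C$ independent of $\e$. H\"older's inequality now gives
\[\int_{\Sigma_t}\max\{H,|A|\}\,dA\leq e^{2\sqrt\e}m(0)+C\e^{1/6}.\]
The right side tends to $m(0)$ as $\e\to0$.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a) we have $|A|\leq|H|$. So $\K=|H|$, and Theorem \ref{transport} applies directly.

In case (b), assume first that $H>0$. The hypersurface $\Sigma_t$ of Theorem \ref{flowthm} encloses $\Omega$, and hence the support of $W$. Since $\K\leq\max\{H,|A|\}$ on $\Sigma_t$, Theorem \ref{transport} gives
\[\int_\Sigma H\,dA+\delta+\|\delta W\|\geq n\omega^{\frac1n}\big(|\Sigma_t|+\M(W)\big)^{\frac{n-1}n}\geq n\omega^{\frac1n}\big(|\Sigma|+\M(W)\big)^{\frac{n-1}n}.\]
Now let $\delta\to0$.

If only $H\geq0$, dilate $\Sigma$ by a factor slightly larger than $1$ and run the mean curvature flow for a very short time. By the strong maximum principle, this gives starshaped hypersurfaces with $H>0$ which enclose $\overline\Omega$ and converge smoothly to $\Sigma$. Inequality \eqref{mainineq} passes to the limit.
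\end{proof}

Corollary \ref{cor1} is the case where $W$ is the varifold of $\Sigma'$.

\begin{proof}[Proof of Corollary \ref{cor2}]
We may assume that $W\neq0$ and $\|\delta W\|<\infty$. Testing with the position vector shows that $\|\delta W\|>0$, so $\rho$ is defined. If $\omega\rho^n\geq|\Sigma|$, choose $s\geq0$ with $|\Sigma|+s\M(W)=\omega\rho^n$. Then \eqref{mainineq} for $sW$ reads
\[\int_\Sigma|H|\,dA+\frac{n-1}\rho\big(\omega\rho^n-|\Sigma|\big)\geq n\omega\rho^{n-1},\]
which is \eqref{bonn}. If $\omega\rho^n<|\Sigma|$, then \eqref{mainineq} with $W=0$ gives $\int_\Sigma|H|\geq n\omega\rho^{n-1}$. In both cases $\int_\Sigma|H|\geq\omega\rho^{n-1}$, which is \eqref{lin}.
\end{proof}

\section{Counterexamples}\label{s7}

We first test the hypotheses of Theorem \ref{main} with $\Sigma=\s^n$.

The support condition cannot be dropped. If $W$ is the multiple of mass $1$ of a sphere of radius $r$, then $\|\delta W\|=n/r$, and \eqref{mainineq} fails for large $r$.

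Taking $W=s\,\s^n$ and letting $s\to0$ shows that $\M(W)$ cannot be replaced in \eqref{mainineq} by $\Lambda\M(W)$ with $\Lambda>n/(n-1)$. We do not know whether $\Lambda=n/(n-1)$ is admissible.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Delta$ be the disc of radius $4$ centered at the origin in $\R^2\times\{0\}$, and let $\xi'$ denote the component of $\xi\in\s^n$ in this plane. The convex hull of $\Delta$ and the unit ball has support function
\[\max\{1,4|\xi'|\}\leq1+4|\xi'|^2.\]
The average of the right side over $\s^n$ is $1+8/(n+1)$, which is less than $5/4$ when $n\geq32$. Choose a smooth, uniformly convex domain $\Omega$ containing this hull, so close to it that the average of its support function is still less than $5/4$.

For convex $\Omega$, the integral $\int_\Sigma\sigma_{n-1}$ equals the integral of the support function over $\s^n$. The quermassintegrals of convex bodies increase under inclusion \cite{Sch}. Hence
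\[\int_\Sigma\sigma_{n-1}\,dA<\frac54\,\omega,\qquad\int_\Sigma\sigma_{n-2}\,dA\geq\omega.\]
Let $W$ be the multiple of $\Delta$ with $\M(W)=3\omega$. Since $|\partial\Delta|/|\Delta|=1/2$, we have $\|\delta W\|=3\omega/2$. For $k=n-1$, the left side of \eqref{higher} is therefore less than $\frac54\omega+\frac34\omega=2\omega$. The right side is at least $\omega^{1/2}(4\omega)^{1/2}=2\omega$.
\end{proof}

This example does not contradict the Alexandrov--Fenchel inequality for $k$-convex hypersurfaces. It shows that, for general $k$, the interior sheets of such a hypersurface cannot be treated as arbitrary varifolds, as they can for $k=1$.

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem{Bre} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021).

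\bibitem{BE} S. Brendle and M. Eichmair, \emph{Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math. 804 (2023).

\bibitem{Cas} P. Castillon, \emph{Submanifolds, isoperimetric inequalities and optimal transportation}, J. Funct. Anal. 259 (2010).

\bibitem{CW1} S.-Y. A. Chang and Y. Wang, \emph{Inequalities for quermassintegrals on $k$-convex domains}, Adv. Math. 248 (2013).

\bibitem{CW2} S.-Y. A. Chang and Y. Wang, \emph{Some higher order isoperimetric inequalities via the method of optimal transport}, Int. Math. Res. Not. (2014).

\bibitem{CEK} O. Chodosh, M. Eichmair and T. Koerber, \emph{On the Minkowski inequality near the sphere}, arXiv:2306.03848.

\bibitem{DHMT} J. Dalphin, A. Henrot, S. Masnou and T. Takahashi, \emph{On the minimization of total mean curvature}, J. Geom. Anal. 26 (2016).

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations 39 (2014).

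\bibitem{GM} W. Gangbo and R. McCann, \emph{Shape recognition via Wasserstein distance}, Quart. Appl. Math. 58 (2000).

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990).

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).

\bibitem{Kry} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.

\bibitem{Li} J. Li, \emph{The quermassintegral inequalities for $k$-convex spiral-star-shaped domains}, arXiv:2610.35394.

\bibitem{LL} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973).

\bibitem{Qiu} G. Qiu, \emph{A family of higher-order isoperimetric inequalities}, Commun. Contemp. Math. 17 (2015).

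\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Ser} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{SW} W. Sheng and Y. Wang, \emph{Alexandrov--Fenchel inequalities for closed axisymmetric hypersurfaces}, arXiv:2610.15311.

\bibitem{Top} P. M. Topping, \emph{Sharp diameter estimates via integral geometry}, arXiv:2610.34367.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990).

\bibitem{Vil} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{Xiao} L. Xiao, \emph{Asymptotic convergence for modified scalar curvature flow}, arXiv preprint, 2020.

\bibitem{A1} \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

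\bibitem{A2} \emph{Mean width and the Minkowski inequality for closed embedded surfaces}, arXiv:2612.11337.

\end{thebibliography}

\end{document}
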